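\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{polyrule}{Rule}

\newcommand{\TPE}{\textsc{Trivially Perfect Editing}}
\newcommand{\TPC}{\textsc{Trivially Perfect Completion}}
\newcommand{\TPD}{\textsc{Trivially Perfect Deletion}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of the cubic vertex-kernel for \TPE{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\TPE{} asks whether at most $k$ edge additions and deletions suffice to rid a graph of all induced paths and cycles on four vertices. Dumas, Perez and Todinca proved that this problem and its completion and deletion variants have kernels with $O(k^3)$ vertices. Their proof, like the later quadratic kernel of Dumas and Perez, rests on finding and shrinking trivially perfect modules and structures called combs. We give a short, self-contained proof of the cubic bound for all three variants that avoids this machinery. Besides the standard sunflower and twin rules, it uses a single rule: if the closed neighborhood of a vertex is comparable with that of each of its neighbors, delete the edges from this vertex to the neighbors it dominates.
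\end{abstract}

\section*{Introduction}

In an edge modification problem, the input is a graph $G$ and an integer $k$, and the task is to bring $G$ into a prescribed class by changing at most $k$ adjacencies. If the class is defined by finitely many forbidden induced subgraphs, the problem is fixed-parameter tractable~\cite{Cai96}. A finer question is whether it has a \emph{polynomial kernel}: a polynomial-time algorithm that returns an equivalent instance whose size and parameter are polynomial in $k$. The difficulty is that an edit which destroys one forbidden subgraph may create others, and for some classes a polynomial kernel is unlikely to exist~\cite{GHPP13}. This paper is about the class of \emph{trivially perfect} graphs, which exclude $P_4$ and $C_4$.

\paragraph{Related work.}
Editing, completion and deletion to this class are NP-complete~\cite{BBD06,NG13}. Guo~\cite{Guo07} announced a cubic vertex-kernel for completion, and Drange and Pilipczuk~\cite{DP18} obtained $O(k^7)$ vertices for all three variants. Dumas, Perez and Todinca~\cite{DPT21} lowered this to $O(k^3)$. They cut the decomposition forest of a solution into trivially perfect modules and \emph{combs}. The modules are bounded using results of~\cite{DP18}. The combs require two further rules, a characterization of the class by maximal cliques, and an enumeration algorithm. Dumas and Perez~\cite{DP23} refined the treatment of both structures and reached $O(k^2)$ vertices, the best bound that we know of. For completion alone there is a simple quadratic kernel~\cite{BBC+22,CK21}, whose proof uses the fact that edges are never deleted.

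\paragraph{Our contribution.}
We give a simpler proof of the theorem of~\cite{DPT21}, for all three variants. We do not recover the quadratic bound of~\cite{DP23}. The proof uses no combs, no bound on trivially perfect modules, no modular decomposition and no lowest common ancestor closure. The only result used without proof is that a maximum matching can be found in polynomial time~\cite{Edmonds65}. The new ingredient is Rule~\ref{rule:detach}, which only compares the neighborhood of one vertex with those of its neighbors, and which does not depend on $k$.

Our plan is that of the cubic kernel for cograph editing by Guillemot, Havet, Paul and Perez~\cite{GHPP13}. From their work we take the sunflower rule, its use to bound the length of a path in a decomposition tree, and the idea of letting a whole module copy its cheapest vertex (also used in~\cite{DP23,DPT21}). Their module rules rely on cographs being closed under substitution. Trivially perfect graphs are not, and Rule~\ref{rule:detach} takes the place of those rules. Its proof exchanges two vertices with nested neighborhoods, an argument known from threshold editing~\cite{DDLS22}. Cao and Ke~\cite{CK21} use a related monotonicity property of minimal completions. Sunflower and twin rules also appear in~\cite{DP18}.

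\paragraph{Outline.}
Section~\ref{sec:prelim} recalls how trivially perfect graphs are represented by forests. Section~\ref{sec:rules} presents the three rules, and Section~\ref{sec:size} derives the kernel. Completion and deletion are treated in Section~\ref{sec:variants}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple. For a graph $G=(V,E)$, we write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of a vertex $v$. For $M\subseteq V$, we write $N_G(M)$ for the set of vertices outside $M$ with a neighbor in $M$. Two distinct vertices $u,v$, adjacent or not, are \emph{twins} if they have the same neighbors in $V\setminus\{u,v\}$. For a set $F$ of unordered pairs of vertices, $G\sd F$ is the graph $(V,E\sd F)$, where $\sd$ denotes symmetric difference.

\paragraph{Trivially perfect graphs.}
An \emph{obstruction} is a set of four vertices that induces a path $P_4$ or a cycle $C_4$. A graph is \emph{trivially perfect} if it has no obstruction. A \emph{$k$-edition} of $G$ is a set $F$ of at most $k$ pairs such that $G\sd F$ is trivially perfect. The vertices that occur in pairs of $F$ are \emph{affected}; there are at most $2k$ of them.

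\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\centerline{\TPE}
\textbf{Input}: A graph $G$ and an integer $k\geqslant 0$, the parameter.\\
\textbf{Question}: Does $G$ have a $k$-edition?
\end{minipage}}
\end{center}

\TPC{} and \TPD{} further require $F\cap E=\emptyset$ and $F\subseteq E$, respectively. A reduction rule is \emph{safe} if it never changes the answer. To \emph{reject} is to output the no-instance $(P_4,0)$.

In a rooted forest, a vertex does not count as its own ancestor, and its \emph{depth} is its number of ancestors. The \emph{closure} of a rooted forest $T$ is the graph $H$ on $V(T)$ that joins every vertex to all its ancestors. We then call $T$ a \emph{model} of $H$. Note that
\begin{equation}\label{eq:nested}
N_H[v]\subseteq N_H[u]\quad\text{whenever $u$ is an ancestor of $v$.}
\end{equation}
For $X\subseteq V(T)$, let $T|_X$ be the rooted forest on $X$ whose ancestor relation is inherited from $T$. It is a model of the induced subgraph $H[X]$. We include the short proof of the following classical fact.

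\begin{proposition}[\cite{Wolk62}]\label{prop:model}
A graph is trivially perfect if and only if it has a model.
\end{proposition}

\begin{proof}
In a graph with a model, the ends of every edge have nested closed neighborhoods by~\eqref{eq:nested}. This fails for the middle edge of a $P_4$ and for the edges of a $C_4$.

Conversely, let $H$ be trivially perfect. We may treat its components separately, so assume that $H$ is connected, and let $u$ have maximum degree. If $N_H[u]\neq V(H)$, there is an induced path $u,v,w$. By the choice of $u$ there is then some $z\in N_H[u]\setminus N_H[v]$, and $\{z,u,v,w\}$ is an obstruction. So $N_H[u]=V(H)$, and we place $u$ above a model of $H-u$, which exists by induction.
\end{proof}

Take a model of $H$ and contract every edge that joins a vertex to its only child. The resulting rooted forest $\T$ is the \emph{universal clique decomposition} of $H$~\cite{DFPV15}. Each \emph{node} $t$ of $\T$ comes from a nonempty set $B_t$ of vertices, its \emph{bag}, and each node that is not a leaf has at least two children. Two vertices are adjacent in $H$ exactly when their nodes are equal or one is an ancestor of the other.

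\section{Kernelization algorithm for \TPE{}}
\label{sec:rules}

The algorithm applies three rules to an instance $(G=(V,E),k)$, in any order, until none applies. The instance is then \emph{reduced}. To see what each rule is for, consider the universal clique decomposition of a solution. Rule~\ref{rule:sunflower} ensures that each edited pair matters to only $O(k)$ nodes. Rule~\ref{rule:detach} ensures that every other node is a leaf holding one vertex. The graph then consists of $O(k^2)$ sets of twins, and Rule~\ref{rule:twins} leaves $O(k)$ vertices in each.

\subsection{Reducing sunflowers and twins}

A \emph{sunflower on $xy$} is a family of obstructions that all contain $x$ and $y$ and are otherwise pairwise disjoint. Its \emph{size} is the number of obstructions in it.

\begin{polyrule}\label{rule:sunflower}
If $G$ has a sunflower of size $k+1$ on a pair $xy$, replace $(G,k)$ with $(G\sd\{xy\},k-1)$, or reject if $k=0$.
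\end{polyrule}

\begin{polyrule}\label{rule:twins}
If a vertex $v$ has at least $k+4$ twins, remove $v$.
\end{polyrule}

\begin{lemma}[Folklore]\label{lem:standard}
Rules~\ref{rule:sunflower} and~\ref{rule:twins} are safe.
\end{lemma}

\begin{proof}
A $k$-edition contains a pair inside every obstruction, and two obstructions of the sunflower share no pair but $xy$. So every $k$-edition contains $xy$, and Rule~\ref{rule:sunflower} is safe.

For Rule~\ref{rule:twins}, a $k$-edition of $G$ restricts to one of $G-v$. Conversely, let $F$ be a $k$-edition of $G-v$, and suppose that $G\sd F$ has an obstruction $W$. Then $v\in W$. At least $k+1$ twins of $v$ lie outside $W$, so one of them, say $v'$, forms no pair of $F$ with a vertex of $W$. Replacing $v$ with $v'$ in $W$ gives an obstruction of $(G-v)\sd F$, a contradiction.
\end{proof}

\subsection{Detaching a vertex}

\begin{definition}
A nonempty set $M\subseteq V$ is a \emph{simplicial module} of $G$ if $N_G(M)$ is a (possibly empty) clique whose vertices are adjacent to all of $M$. A set $M$ \emph{hangs} in a rooted forest if its vertices have no descendants outside $M$ and all have the same ancestors outside $M$.
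\end{definition}

In other words, $M$ hangs in $T$ if it is a union of full subtrees whose roots have a common parent, or are all roots of $T$. In that case we can put any other rooted forest on $M$ in place of $T|_M$, and the closure changes only inside $M$.

\begin{lemma}\label{lem:hang}
Let $M$ be a simplicial module of $G$. If $G$ has a $k$-edition, then it has a $k$-edition $F'$ such that $M$ hangs in some model of $G\sd F'$.
\end{lemma}

\begin{proof}
Let $K=N_G(M)$. Among all $k$-editions $F$ and all models $T$ of $H=G\sd F$, choose a pair $(F,T)$ that maximizes the sum of the depths of the vertices of $M$.

\medskip
\noindent\emph{Step 1: no vertex of $M$ is an ancestor of a vertex of $K$.}
Suppose that $u\in M$ is an ancestor of $a\in K$. Then
\[
N_H[a]\subseteq N_H[u],\qquad\text{whereas}\qquad N_G[u]\subseteq M\cup K\subseteq N_G[a].
\]
Exchange the positions of $u$ and $a$ in $T$. The only effect on the closure is that each $z\in N_H[u]\setminus N_H[a]$ becomes adjacent to $a$ instead of $u$. Since $N_G[u]\subseteq N_G[a]$, there are three cases for such a vertex $z$.
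\begin{itemize}[nosep]
\item If $zu,za\in E$, we now delete $zu$ instead of $za$.
\item If $zu,za\notin E$, we now add $za$ instead of $zu$.
\item If $zu\notin E$ and $za\in E$, both pairs were edited and now neither is.
\end{itemize}
So we still have a $k$-edition. But $u$ is now deeper and the rest of $M$ has not moved, which contradicts the choice of $(F,T)$.

\medskip
\noindent\emph{Step 2: moving $M$ to the position of its cheapest vertex.}
For $w\in M$, let $D(w)=\{z\in V\setminus M: wz\in F\}$. Choose $u\in M$ with $|D(u)|$ minimum, and let $P$ be the set of ancestors of $u$ outside $M$. A vertex of $P\setminus K$ is adjacent to $u$ in $H$ but not in $G$. A vertex of $K\setminus P$ is neither an ancestor of $u$ nor, by Step~1, a descendant, so it is adjacent to $u$ in $G$ but not in $H$. Hence
\begin{equation}\label{eq:cheap}
P\sd K\subseteq D(u).
\end{equation}

Build a forest $T'$ from the disjoint union of $T|_{V\setminus M}$ and $T|_M$ as follows. If $P\neq\emptyset$, then $P$ consists of a vertex $p$ and all its ancestors in $T|_{V\setminus M}$, and we make the roots of $T|_M$ children of $p$. If $P=\emptyset$, they remain roots. Then $M$ hangs in $T'$.

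Write the closure of $T'$ as $G\sd F'$. The sets $F'$ and $F$ agree inside $M$ and inside $V\setminus M$. In $G\sd F'$, the neighborhood of each $w\in M$ outside $M$ is $P$. So the number of pairs of $F'$ between $w$ and $V\setminus M$ is $|P\sd K|\leqslant|D(u)|\leqslant|D(w)|$. Therefore $|F'|\leqslant|F|\leqslant k$.
\end{proof}

Lemma~\ref{lem:hang} implies that it makes no difference whether a vertex is universal or isolated within a simplicial module. The last rule turns the first situation into the second.

\begin{polyrule}\label{rule:detach}
Let $v$ be a vertex such that every neighbor $u$ of $v$ satisfies $N_G[u]\subseteq N_G[v]$ or $N_G[v]\subseteq N_G[u]$. If there are edges $uv$ with $N_G[u]\subseteq N_G[v]$, delete all of them. The parameter is unchanged.
\end{polyrule}

\begin{lemma}\label{lem:detach}
Rule~\ref{rule:detach} is safe.
\end{lemma}

\begin{proof}
Let $G'$ be the resulting graph, $M=\{u\in V: N_G[u]\subseteq N_G[v]\}$ and $K=N_G[v]\setminus M$. Then $v\in M$ and $N_G(M)\subseteq K$. By the hypothesis of the rule, every $a\in K$ satisfies $N_G[a]\supseteq N_G[v]=M\cup K$. So $M$ is a simplicial module of $G$. The graphs $G$ and $G'$ differ only on the set $S$ of pairs between $v$ and $M\setminus\{v\}$, which are all edges in $G$ and all non-edges in $G'$. So $M$ is a simplicial module of $G'$ too.

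Let $G_1,G_2$ be the graphs $G,G'$ in either order, and suppose that $G_1$ has a $k$-edition $F$. By Lemma~\ref{lem:hang} we may assume that $M$ hangs in a model $T$ of $G_1\sd F$. Replace $T|_M$ with the forest formed by $T|_{M\setminus\{v\}}$ and $v$, where $v$ is placed above all of $M\setminus\{v\}$ if $G_2=G$, and forms a tree by itself if $G_2=G'$. The new closure agrees with $G_2$ on $S$, and with $G_1\sd F$ on all other pairs. It is therefore equal to $G_2\sd(F\setminus S)$, so $F\setminus S$ is a $k$-edition of $G_2$.
\end{proof}

\section{Counting the vertices of a reduced instance}
\label{sec:size}

Let $(G,k)$ be a reduced yes-instance, $F$ a $k$-edition of $G$, and $\T$ the universal clique decomposition of $H=G\sd F$. For a node $t$, let $V_t$ be the union of the bags of $t$ and its descendants, and let $A_t$ be the union of the bags of its ancestors. Then
\begin{equation}\label{eq:ucd}
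N_H[v]=A_t\cup V_t\ \text{ for } v\in B_t,\qquad
N_H(u)\setminus V_t=A_t\ \text{ for } u\in V_t,\qquad
A_t\text{ is a clique of } H.
\end{equation}
We mark the nodes at which one of these three statements fails in $G$.

\begin{definition}\label{def:mark}
A pair of $F$ \emph{marks} the node $t$ if
\begin{enumerate}[label=(\roman*),nosep]
\item\label{m:bag} it has an end in $B_t$, or
\item\label{m:cut} it has exactly one end in $V_t$, or
\item\label{m:above} it has both ends in $A_t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unmarked}
Every unmarked node is a leaf whose bag is a single vertex.
\end{lemma}

\begin{proof}
Let $t$ be unmarked and $v\in B_t$. The three statements of~\eqref{eq:ucd} hold with $G$ in place of $H$. They give $N_G[v]=A_t\cup V_t$, and $N_G[u]\subseteq N_G[v]\subseteq N_G[a]$ for all $u\in V_t$ and all $a\in A_t$. If $V_t$ had a vertex other than $v$, Rule~\ref{rule:detach} would apply to $v$. So $V_t=\{v\}$.
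\end{proof}

\begin{lemma}\label{lem:marked}
Each pair $xy\in F$ marks at most $18k$ nodes.
\end{lemma}

\begin{proof}
Let $H^*=H\sd\{xy\}$. An obstruction of $H^*$ that contains $x$, $y$ and two unaffected vertices is also an obstruction of $G$. At most $2k-2$ vertices other than $x$ and $y$ are affected, and Rule~\ref{rule:sunflower} does not apply to $G$. Hence
\begin{equation}\label{eq:sun}
\text{every sunflower on $xy$ in $H^*$ has size at most } (2k-2)+k=3k-2.
\end{equation}

\noindent\emph{Conditions~\ref{m:bag} and~\ref{m:cut}.}
Let $t_0$ be the node whose bag contains $x$. Let $t_1,\dots,t_m$ be its ancestors $t$ with $y\notin V_t$, listed upwards, so that $t_i$ is the parent of $t_{i-1}$. We show that $m+1\leqslant 3k$, and may assume $m\geqslant 1$. For $1\leqslant i\leqslant m$, pick a vertex $c_i\in B_{t_i}$ and a vertex $r_i$ in the bag of a child of $t_i$ other than $t_{i-1}$. These $2m$ vertices are distinct and lie in $V_{t_m}\setminus\{x\}$. In $H$, the vertex $x$ is adjacent to every $c_i$ and to no $r_i$, and $r_i$ is adjacent to $c_j$ exactly when $j\geqslant i$. By~\eqref{eq:ucd}, $y$ is adjacent in $H$ either to no vertex of $V_{t_m}$ or to all of them.
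\begin{itemize}[nosep]
\item In the first case $xy\in E(H^*)$, and $y,x,c_i,r_i$ is an induced path of $H^*$ for $1\leqslant i\leqslant m$.
\item In the second case $xy\notin E(H^*)$, and $x,c_{i-1},y,r_i$ is an induced path of $H^*$ for $2\leqslant i\leqslant m$.
\end{itemize}
In both cases~\eqref{eq:sun} gives $m-1\leqslant 3k-2$, as claimed. Every node that $xy$ marks by~\ref{m:bag} or~\ref{m:cut} is among $t_0,\dots,t_m$, or in the similar list obtained by exchanging $x$ and $y$. So there are at most $6k$ such nodes.

\medskip
\noindent\emph{Condition~\ref{m:above}.}
Suppose that some node $t$ has $x,y\in A_t$. Then $xy$ is an edge of $H$, hence a non-edge of $H^*$. The set of all such nodes is closed under taking descendants. Let $\ell$ be the number of leaves in it. Since every other node has at least two children, the set has fewer than $2\ell$ nodes. Pick one vertex from the bag of each of these leaves. In $H^*$, the picked vertices are pairwise non-adjacent and are adjacent to both $x$ and $y$, so any two of them form a $C_4$ with $x$ and $y$. By~\eqref{eq:sun}, $\lfloor\ell/2\rfloor\leqslant 3k-2$. So $xy$ marks fewer than $12k$ nodes by~\ref{m:above}.
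\end{proof}

\begin{theorem}\label{thm:edit}
\TPE{} has a kernel with at most $f(k)=(36k^2+1)(k+4)+2k=O(k^3)$ vertices.
\end{theorem}

\begin{proof}
Consider a reduced yes-instance as above. By Lemma~\ref{lem:marked}, at most $18k^2$ nodes are marked. By Lemma~\ref{lem:unmarked}, every unmarked node is a one-vertex leaf, and so it is a root or a child of a marked node. The unaffected vertices are therefore covered by the following sets, of which there are at most $36k^2+1$:
\begin{itemize}[nosep]
\item for each marked node $t$, the unaffected vertices of $B_t$, whose closed neighborhood in $G$ is $A_t\cup V_t$;
\item for each marked node $t$, the vertices of its unmarked children, whose open neighborhood in $G$ is $A_t\cup B_t$;
\item the vertices of the unmarked roots, which are isolated in $G$.
\end{itemize}
Each set consists of pairwise twins, so it has at most $k+4$ vertices by Rule~\ref{rule:twins}. Adding the affected vertices gives $|V(G)|\leqslant f(k)$.

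The kernel applies the rules exhaustively and obtains an instance $(G',k')$ with $k'\leqslant k$. It rejects if $|V(G')|>f(k')$ and returns $(G',k')$ otherwise. This is correct by Lemmas~\ref{lem:standard} and~\ref{lem:detach} and the bound just proved.

For the running time, we may assume that the input has $k<|V|$, since otherwise it can be returned unchanged. Every application of a rule decreases $|V|+|E|+2k$, so there are $O(|V|^2)$ applications. Rules~\ref{rule:twins} and~\ref{rule:detach} are tested by comparing neighborhoods. Rule~\ref{rule:sunflower} applies to $xy$ exactly when the graph on $V\setminus\{x,y\}$ with edge set $\{pq:\{x,y,p,q\}\text{ is an obstruction of }G\}$ has a matching of size $k+1$. This can be tested in polynomial time~\cite{Edmonds65}.
\end{proof}

\section{Kernels for the completion and deletion variants}
\label{sec:variants}

When only additions or only deletions are allowed, we make one change to the algorithm: Rule~\ref{rule:sunflower} rejects if editing $xy$ is of the forbidden kind. Rule~\ref{rule:detach} is kept as it is even for completion, since the edges it removes are not part of the solution.

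\begin{theorem}\label{thm:variants}
\TPC{} and \TPD{} have kernels with at most $f(k)=O(k^3)$ vertices.
\end{theorem}

\begin{proof}
Call a $k$-edition \emph{legal} if all its edits are of the allowed kind. Rule~\ref{rule:sunflower} is safe because every $k$-edition contains $xy$. The proof for Rule~\ref{rule:twins} only keeps or restricts an edition, so it preserves legality.

Lemma~\ref{lem:hang} also holds for legal editions. Indeed, take the maximum in its proof over legal editions only. Step~1 trades a deletion for a deletion and an addition for an addition. In Step~2, if $wz\in F'$ with $w\in M$ and $z\notin M$, then $uz\in F$ by~\eqref{eq:cheap}, and $wz$ is an edge of $G$ if and only if $uz$ is. So $F'$ is legal.

In Lemma~\ref{lem:detach}, the graphs $G_1$ and $G_2$ agree on the pairs of $F\setminus S$, so this edition is legal for $G_2$ whenever $F$ is legal for $G_1$. Hence all three rules are safe. Finally, a legal $k$-edition is a $k$-edition, so Section~\ref{sec:size} applies unchanged.
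\end{proof}

\section{Conclusion}

Adding one local rule to the sunflower and twin rules gives cubic vertex-kernels for all three modification problems to trivially perfect graphs. The proof also shows that a reduced yes-instance consists of only $O(k^2)$ sets of twins, so the third factor of $k$ comes entirely from the sizes of these sets. It would be interesting to know whether an equally simple rule can bound their total size by $O(k^2)$. This would give a short proof of the quadratic kernel of~\cite{DP23}.

\end{document}
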